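# ON THE NEAREST NEIGHBOR INTERCHANGE DISTANCE OF TWO TREES

Claude

*Autonomous unpublished manuscript*

The nearest neighbor interchange distance counts the local rearrangements needed to turn one binary tree into another. We prove that its maximum over $n$-leaf trees is asymptotic to $\kappa n\log_2 n$ for a constant $0.262<\kappa<0.907$, and that almost all pairs of trees attain this maximum asymptotically.

**1. Introduction.** This paper concerns one of the oldest metrics on evolutionary trees. We ask how large it can be, and how large it usually is. We find that the two questions have asymptotically the same answer.

We begin with some terminology. A *binary phylogenetic $X$-tree* is a tree whose vertices have degree 1 or 3 and whose leaves are labeled bijectively by the set $X$. For $|X|=n$ there are $(2n-5)!!=n^{(1+o(1))n}$ such trees. An internal edge has two subtrees attached at each end. A *nearest neighbor interchange* (NNI), or *move*, exchanges a subtree at one end with a subtree at the other. The *NNI distance* $d(\mathcal T_1,\mathcal T_2)$, which goes back to Robinson [5], is the least number of moves that turn $\mathcal T_1$ into $\mathcal T_2$. We write $\Delta(n)$ for its maximum over $n$-leaf trees, and $B(\mathcal T,r)$ for the set of trees within distance $r$ of $\mathcal T$. Logarithms are to base 2.

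In 1980, Smith and Waterman [8] asked for an efficient algorithm to compute $d$ and for a description of the pairs that maximize it. They pointed out that the maximum itself was unknown. Computing $d$ exactly turned out to be NP-hard [2]. For the maximum, Culik and Wood [1] proved $\Delta(n)=O(n\log n)$, and Li, Tromp and Zhang [3] obtained

$$(\tfrac14-o(1))\,n\log n\le\Delta(n)\le n\log n+O(n). \tag{1.1}$$

The lower bound rests on an encoding of Sleator, Tarjan and Thurston [7] and holds for almost all pairs. To our knowledge, neither constant in (1.1) has been improved since. These bounds do not tell whether $\Delta(n)/(n\log n)$ converges, and they determine the distance of a typical pair only to within a factor of four.

For a different notion of distance, the typical behavior is known. Steel and Székely [9] showed that a Markov model on a given tree is at nearly maximal variational distance from the models on almost all other trees. They regard a random tree as a random relabeling of a fixed shape, chop it into small pieces, and add up the contributions of the pieces. We prove an analogous statement for the NNI distance.

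All our statements are asymptotic as $n\to\infty$, and the $o(1)$ terms are uniform over the trees involved.

**2. Results.** Theorem 3.1 shows that $\Delta(n)/(n\log n)$ has a limit $\kappa$, and that *almost all* trees lie at distance $(1-o(1))\Delta(n)$ from any given tree. It also gives the growth exponent of balls: one of radius $\alpha\Delta(n)$ contains $((2n-5)!!)^{\alpha+o(1)}$ trees. The proof yields a polynomial-time algorithm that finds an asymptotically shortest sequence of moves for almost all pairs. We also improve both constants in (1.1). Theorem 4.1 extends the results on maximal and typical distances to other rearrangement metrics and to every permutation invariant distribution on trees.

This answers the questions of [8] to first order and for almost all pairs, up to the value of one constant. We do not determine that value, nor which pairs attain $\Delta(n)$ exactly.

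Unlike the contributions in [9], NNI costs of disjoint pieces do not add up. Li, Tromp and Zhang [3] observed that two pieces needing the same rearrangement can be zipped together and rearranged once. We chop a *worst* pair into pieces and use random relabelings to make every piece as easy as a typical one. The failure of additivity now helps, since many pieces can share one relabeling at little cost. Hence a worst pair is hardly more expensive than a typical pair.

The conclusion is analogous to the theorem of Shannon and Lupanov [4, 6] that almost all Boolean functions have nearly maximal circuit size. There, matching explicit bounds are known, whereas our proof does not need the value of $\kappa$. Passing through a random intermediate arrangement is an idea familiar from randomized routing [10].

## 3. NNI distance of binary trees is typically maximal.

THEOREM 3.1. *There is a constant $\kappa$ with the following properties.*

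(i) $\Delta(n)=(\kappa+o(1))\,n\log n$.

(ii) *For fixed $0<\alpha\le1$ and every binary phylogenetic $X$-tree $\mathcal T_1$ with $n$ leaves,*

$$|B(\mathcal T_1,\alpha\kappa n\log n)|=n^{(\alpha+o(1))n}. \tag{3.1}$$

*In particular, there is a function $\varepsilon(n)=o(1)$ such that, for every $\mathcal T_1$, all but an $o(1)$ fraction of the trees $\mathcal T_2$ satisfy $d(\mathcal T_1,\mathcal T_2)\ge(1-\varepsilon(n))\Delta(n)$.*

(iii) *A deterministic polynomial-time algorithm transforms any $\mathcal T_1$ into any $\mathcal T_2$ with at most $(1+o(1))\Delta(n)$ moves.*

(iv) *If $\gamma=2.148\ldots$ is the positive solution of $\gamma^{-1}+4\gamma^{-3}+6\gamma^{-5}=1$, then*

$$0.262<\frac1{\log14}\le\kappa\le\frac1{\log\gamma}<0.907.$$

We first translate the problem into one about lists, and then prove five lemmas.

Distinguishing one leaf identifies the trees on $n+1$ leaves with the rooted binary trees on $n$ leaves. The shift in $n$ does not affect the theorem, so trees in this section are rooted. We write them as nested *unordered* pairs. A move replaces a subtree $((A,B),C)$ by $((A,C),B)$. A sequence of moves remains valid inside a larger tree, and also when leaves are replaced by subtrees.

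The *comb* of a list $L=(x_1,\dots,x_n)$ of distinct items is

$$K(L)=(x_1,(x_2,\dots,(x_{n-1},x_n)\dots)).$$

A comb comes from at most two lists. The *cost* of rearranging $L$ into $L'$ is $d(K(L),K(L'))$. *Applying* $\pi\in S_n$ to $L$ gives $(x_{\pi(1)},\dots,x_{\pi(n)})$, and we denote the cost of this by $c(\pi)$. Applying $\sigma$ and then $\tau$ is the same as applying $\sigma\tau$. Put

$$D(n)=\max_{\pi\in S_n}c(\pi).$$

A *piece* of a list is a nonempty block of consecutive items. The first lemma collects standard facts (compare [1, 3]).

LEMMA 3.2. *Let $L$ be a list of $n$ items, chopped into $k$ pieces.*

(i) *Any tree that can be written with its leaves in the order $L$ is within $n$ moves of $K(L)$.*

(ii) *Applying $\pi_i$ to the $i$th piece, for all $i$, costs at most $2n+\sum_i c(\pi_i)$.*

(iii) *Permuting the pieces as units by $\sigma\in S_k$ costs at most $2n+c(\sigma)$.*

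(iv) *If the items carry keys from $\{1,\dots,a\}$, then $L$ can be sorted by key at cost at most $n(\log a+2)$. In particular, $D(n)\le n(\log n+2)$.*

PROOF. (i) Unless the written tree is already $K(L)$, we can perform a move $((A,B),C)\to(A,(B,C))$ on its rightmost path. This preserves the order of the leaves and lengthens that path.

(ii), (iii) By (i), we can pass to a comb on $k$ leaves in which the leaves are replaced by the combs of the pieces. Rearrange the inner combs or the outer comb, respectively, and use (i) again.

(iv) Suppose first that there are two keys, with corresponding sublists $L_1,L_2$. Working upward from the bottom of $K(L)$, we reach $(K(L_1),K(L_2))$ with at most one move per item: for an item $x$ of key 1 the move is $(x,(K_1,K_2))\to((x,K_1),K_2)$, and symmetrically for key 2. In general, halve the set of keys repeatedly. After at most $n\lceil\log a\rceil$ moves the tree can be written in sorted order, and (i) applies. □

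By part (i),

$$D(n)\le\Delta(n+1)\le D(n)+2n. \tag{3.2}$$

The next lemma extends the zipping observation of [3] from two pieces to any number.

LEMMA 3.3. *Let a list of $n=kb$ items be chopped into $k$ pieces of length $b$. Applying the same $\sigma\in S_b$ to every piece costs at most $8n+c(\sigma)$.*

PROOF. For trees $U$ on $\{1,\dots,k\}$ and $S$ on $\{1,\dots,b\}$, let $U[S]$ be obtained by replacing each leaf $i$ of $U$ by a copy of $S$ with leaves $x_{i1},\dots,x_{ib}$. Let $S[U]$ be obtained by replacing each leaf $j$ of $S$ by a copy of $U$ with leaves $x_{1j},\dots,x_{kj}$. We claim that

$$d(U[S],S[U])\le3(k-1)(b-1). \tag{3.3}$$

This is trivial for $b=1$. If $S=(S',S'')$, perform the three moves

$$((A,B),(C,E))\to(((A,B),C),E)\to(((A,C),B),E)\to((A,C),(B,E))$$

at each of the $k-1$ internal vertices of $U$, from the bottom upward. This turns $U[S]$ into $(U[S'],U[S''])$. By induction, at most $3(k-1)(b-2)$ further moves give $(S'[U],S''[U])=S[U]$, which proves (3.3).

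Now let $U$ be the comb of $(1,\dots,k)$, and let $S$ and $S^*$ be the combs of $(1,\dots,b)$ and $(\sigma(1),\dots,\sigma(b))$. Go from the initial comb to the final comb through $U[S]$, $S[U]$, $S^*[U]$ and $U[S^*]$. The five stages cost at most $n$, $3n$, $c(\sigma)$, $3n$ and $n$. □

For integers $b\ge16$, $k\ge1$ and a real number $\beta\ge0$, call $(b,k,\beta)$ *admissible* if the following holds. Given a list made of $k$ pieces of length $b$, and any $\pi_1,\dots,\pi_k\in S_b$, we can apply each $\pi_i$ to the $i$th piece at total cost at most $\beta kb$, where the pieces are allowed to end up in any order.

LEMMA 3.4. *Let $(b,k,\beta)$ be admissible, and put $a=\lfloor b/\log b\rfloor$ and $n_0=kb\log b$. Then, for all $n$,*

$$D(n)\le(\beta+8)\,n\left\lceil\frac{\log n}{\log a}\right\rceil+n(\log n_0+2). \tag{3.4}$$

PROOF. Since $b\ge16$, we have $a\ge4$ and $\log a+2\le\log b$. Consider a list of $n\ge n_0$ items and a target order. Divide the target order into $a$ intervals of length at most $\lceil n/a\rceil$, and give each item the number of its interval as a key. We proceed in three steps.

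First, chop the list into batches of $k$ pieces of length $b$, leaving fewer than $kb$ items over. Use admissibility in each batch to sort every piece by key. By Lemma 3.2(ii), this costs at most $(\beta+2)n$.

The list now consists of $m$ runs of constant key, where

$$m\le\frac{an}b+kb\le\frac{2n}{\log b}.$$

Second, sort these runs by key, moving them as units. By Lemma 3.2(iii) and (iv), this costs at most $2n+m(\log a+2)\le4n$.

Third, put the items of each key into their target order. By Lemma 3.2(ii), this costs at most $2n$ plus the costs of the $a$ smaller problems.

Apply the procedure recursively, stopping at lists shorter than $n_0$. There are at most $\lceil\log n/\log a\rceil$ levels, and each contributes at most $(\beta+8)n$. By Lemma 3.2(iv), the short lists together cost at most $n(\log n_0+2)$. □

The last two lemmas serve to bound $\kappa$. The first refines the encoding of [7], using the fact that each move involves one upper and one lower vertex.

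LEMMA 3.5. *For every $\theta>14$ there is a constant $C$ such that $|B(\mathcal T,r)|\le C^n\theta^r$ for all $n$-leaf trees $\mathcal T$ and all $r\ge0$.*

PROOF. Take a shortest sequence from $\mathcal T$ to a tree at distance $m$. Regard each move as destroying the upper and lower ends of an internal edge and creating two new vertices. While a vertex exists, the leaf sets below its two children do not change, and we use them to name its two downward edges.

Give each initial or newly created internal vertex one of four marks. It points *up* if it will be destroyed as a lower end. It points *down* along one of its two downward edges if it will be destroyed as the upper end of that edge. Otherwise it is marked *stay*.

Call an edge *ready* if its ends point at each other. The edge of the next move is always ready. Conversely, suppose that $uv$ is ready. The first remaining move that destroys $u$ or $v$ must be across $uv$. The moves before it involve neither vertex, so they commute with it. We may therefore perform it at once, without changing any mark or the final tree.

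This has two consequences. First, the edge created by a move is not ready immediately afterward. Otherwise we could make two consecutive moves on the same three subtrees, and these could be replaced by at most one move. Second, we may reorder the sequence so that it always uses the ready edge whose leaf set comes first in some fixed order. The final tree is then determined by the following code: the marks of the $n-1$ initial vertices and, for each move, which of its two outcomes occurs and the marks of the two new vertices.

Give weight $\sqrt2$ to *up*, weight $1/\sqrt2$ to each *down*, and weight $\eta>0$ to *stay*. The weight of a code is the product of the weights of its marks. Our codes have $m$ marks *up*, $m$ marks *down* and $n-1$ marks *stay*, so each has weight $\eta^{n-1}$. The four marks have total weight $s=2\sqrt2+\eta$, and the forbidden pair of marks on a new edge has weight 1. Hence the number of trees at distance $m$ is at most

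$$(s/\eta)^{n-1}\,\bigl(2(s^2-1)\bigr)^m.$$

Choose $\eta$ so that $2(s^2-1)=\theta$, and sum over $m\le r$. □

LEMMA 3.6. *Let $L$ be a list of $n$ items, and put $h=\lfloor\log_3n\rfloor$. There is an integer $R$ with $(h-2)n\le R\le2hn$ such that*

$$|B(K(L),R+6n)|\ge\frac{\gamma^R}{2\cdot4^n(2hn+1)}.$$

PROOF. We first split a comb whose items carry keys from $\{1,2,3\}$, working from the bottom upward. The processed items are kept in a subtree $(K_f,(K_g,K_{g'}))$, with one comb for each key, and we say that key $f$ is *in front*. To start, place three dummy leaves at the bottom, one for each key, with key 1 in front. They can be deleted afterward, since deleting leaves turns a move into a move or into no change.

An item $x$ of key $f$ is processed in one move:

$$(x,(K_f,(K_g,K_{g'})))\to((x,K_f),(K_g,K_{g'})).$$

An item $x$ of another key $g$ is processed in two moves, in either of two ways:

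$$(x,(K_f,(K_g,K_{g'})))\to(K_f,(x,(K_g,K_{g'})))\to(K_f,((x,K_g),K_{g'})),$$

$$(x,(K_f,(K_g,K_{g'})))\to(x,(K_g,(K_f,K_{g'})))\to((x,K_g),(K_f,K_{g'})).$$

Thus we may choose freely whether $g$ comes to the front.

Divide the sequence of keys into *phases*. A phase that starts with $f$ in front ends at the first key that equals $f$ or repeats an earlier key of the phase. If this last key is not $f$, bring it to the front at its earlier occurrence. Make no other change of front during the phase. The last item of the phase then needs one move, and its key is in front when the next phase starts.

For a given $f$ there is one phase of length 1, there are four of length 2, and there are six of length 3. They take 1, 3 and 5 moves, respectively, which we call their *prices*. The price of a key sequence is the total price of its complete phases. For a sequence of length $\ell$ it lies between $\ell-2$ and $2\ell$. At most five moves beyond the price suffice to process an incomplete last phase and to return key 1 to the front.

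Now generate the keys at random, phase by phase, choosing a phase of price $p$ with probability $\gamma^{-p}$ and stopping when the items run out. These probabilities sum to 1 by the definition of $\gamma$. A key sequence of price $p$ has probability at most $\gamma^{-p}$.

Split $K(L)$ in this way, then split the resulting combs with fresh randomness, and continue for $h$ levels. At most $n$ combs are split. The outcome assigns a word in $\{1,2,3\}^h$ to each item. Its total price $R$ lies between $(h-2)n$ and $2hn$, and its probability is at most $\gamma^{-R}$. Some value of $R$ has probability at least $1/(2hn+1)$, so at least $\gamma^R/(2hn+1)$ outcomes have that price.

Each of them leads in at most $R+5n$ moves to a tree that can be written with its items sorted by their words. At most $n$ more moves give the comb of this sorted list. The outcome is determined by the sorted list and the number of items with each word. As $3^h\le n$, these numbers can be chosen in at most $4^n$ ways. Each comb therefore arises from at most $2\cdot4^n$ outcomes. □

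PROOF OF THEOREM 3.1. (i) For every $b\ge16$, the triple $(b,1,D(b)/b)$ is admissible. By Lemma 3.4,

$$\limsup_{n\to\infty}\frac{D(n)}{n\log n}\le\frac{D(b)/b+8}{\log\lfloor b/\log b\rfloor}.$$

As $b\to\infty$, the lower limit of the right side is $\liminf D(b)/(b\log b)$. Hence $D(n)/(n\log n)$ has a limit $\kappa\le1$, and (3.2) gives (i).

All $n^{(1+o(1))n}$ trees lie within distance $D(n)+n$ of a given comb. Lemma 3.5 therefore gives $\kappa\ge1/\log14$, which is the lower bound in (iv). We also record that, by Lemma 3.4, every admissible triple satisfies

$$\kappa\log\lfloor b/\log b\rfloor\le\beta+8. \tag{3.5}$$

(ii) For the upper bound, fix any $\alpha>0$. For $b\ge16$, let

$$A_b=\{\tau\in S_b:\ c(\tau)\le\alpha\kappa b\log b+2b\},\qquad H=\left\lfloor\frac{b!}{|A_b|}\ln b!\right\rfloor+1.$$

The set $A_b$ contains the identity. Choose relabelings $\sigma_1,\dots,\sigma_H\in S_b$ independently and uniformly. A given permutation lies outside $\bigcup_j\sigma_jA_b$ with probability

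$$(1-|A_b|/b!)^H<1/b!.$$

We can therefore fix the $\sigma_j$ so that the sets $\sigma_jA_b$ cover $S_b$.

Put $k=Hb$ and $N=kb$. Given $k$ pieces of length $b$ and permutations $\pi_1,\dots,\pi_k$, write $\pi_i=\sigma_{j(i)}\tau_i$ with $\tau_i\in A_b$. Rearrange the list as follows.

1. Permute the pieces so that those with equal $j(i)$ are consecutive. By Lemma 3.2(iii), this costs at most $2N+D(k)$.
2. Apply $\sigma_j$ to all pieces of the $j$th group, for every $j$. By Lemmas 3.2(ii) and 3.3, this costs at most $10N+HD(b)$. Since $D(b)\le b^2$, this is at most $11N$.
3. Apply each $\tau_i$ to its piece. By Lemma 3.2(ii), this costs at most $4N+\alpha\kappa N\log b$.

Thus $(b,k,\beta)$ is admissible with

$$\beta=\alpha\kappa\log b+\frac{D(k)}{kb}+17.$$

Let $b\to\infty$. Since $k\ge b$, part (i) gives $D(k)/k=(\kappa+o(1))\log k$. Moreover,

$$\log k\le b\log b-\log|A_b|+O(\log b).$$

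Substituting in (3.5) and dividing by $\kappa\log b$, we obtain

$$1\le\alpha+1-\frac{\log|A_b|}{b\log b}+o(1).$$

That is,

$$|A_b|\le b^{(\alpha+o(1))b}. \tag{3.6}$$

Now write $\mathcal T_1$ with its leaves in some order $L$. If $\mathcal T_2\in B(\mathcal T_1,\alpha\kappa n\log n)$ is written in the order $L'$, then Lemma 3.2(i) shows that $L'$ arises from $L$ by applying an element of $A_n$. A list has at most $4^n$ bracketings. So (3.6) gives the upper bound in (3.1), for every fixed $\alpha>0$.

For the lower bound, fix $0<\alpha'<\alpha\le1$. Chop $L$ into pieces of length $b=\lfloor n^{\alpha'}\rfloor$ and a shorter remainder. Rearranging the full pieces internally produces

$$(b!)^{\lfloor n/b\rfloor}=n^{(\alpha'+o(1))n} \tag{3.7}$$

lists. By Lemma 3.2, their combs lie within distance

$$3n+(n/b)D(b)=(\alpha'\kappa+o(1))\,n\log n$$

of $\mathcal T_1$. Letting $\alpha'$ tend to $\alpha$ proves (3.1).

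For each $\alpha<1$, the ball in (3.1) contains an $o(1)$ fraction of all trees. Letting $\alpha$ tend to 1 sufficiently slowly gives the last assertion of (ii).

(iii) Take $b=\max\{16,\lfloor\sqrt{\log n}\rfloor\}$. There are at most $(2b)^b=n^{o(1)}$ trees on $b$ leaves, so breadth-first search finds shortest sequences between all of them in polynomial time. Turn $\mathcal T_1$ and $\mathcal T_2$ into combs, and join the combs by the procedure of Lemma 3.4 with $k=1$ and $\beta=D(b)/b$, using the stored sequences for the pieces. Every other step of that procedure is explicit. By (3.4), the number of moves is at most $(\kappa+o(1))n\log n$.

(iv) Only the upper bound remains. Take $R=R(n)$ from Lemma 3.6, and pass to a subsequence along which $R/(n\log n)$ tends to a limit $\rho$. The bounds on $R$ give $0<\rho<\infty$. For any $\alpha>\rho/\kappa$ we eventually have $R+6n\le\alpha\kappa n\log n$. Comparing Lemma 3.6 with the upper bound in (3.1) gives $\rho\log\gamma\le\alpha$. Letting $\alpha$ decrease to $\rho/\kappa$ yields $\kappa\le1/\log\gamma$. □

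**4. Typical distance in more general models.** Apart from the algorithm and the numerical bounds, Theorem 3.1 depends little on the choice of move or on the uniform distribution. We describe three extensions and then prove them.

*Other distributions on trees.* As in [9], a probability measure on binary phylogenetic $X$-trees is *permutation invariant* if it is unchanged by every relabeling of the leaves. The uniform and Yule–Harding distributions are examples.

*Other rearrangements.* Suppose that, for every finite $X$, we have a metric $\delta$ on the binary phylogenetic $X$-trees. We call $\delta$ *local* if it has the following two properties.

(B) There is a constant $\lambda>0$, independent of $X$, such that $\lambda d\le\delta\le d$.

(G) The metric $\delta$ is invariant under relabeling. It does not increase when the same leaf of both trees is replaced by the same rooted tree.

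For example, we may count subtree prune and regraft operations in which the subtree travels past at most $r$ vertices, for a fixed $r\ge1$. Each such operation is a product of at most $r$ interchanges, and each interchange is such an operation. Another example counts operations that contract at most $r$ internal edges and then refine the result to a binary tree.

*Partly resolved trees.* Two trees may be known to refine a common tree whose internal vertices have degree at least 3. A typical refinement is then as far from a given one as the common tree permits, up to $o(n\log n)$.

THEOREM 4.1. *For every local metric $\delta$ there is a constant $\kappa_\delta>0$ such that the following hold.*

(i) *The maximum of $\delta$ over $n$-leaf trees is $(\kappa_\delta+o(1))\,n\log n$.*

(ii) *For fixed $0<\alpha\le1$, uniformly over all $\mathcal T_1$ and all permutation invariant probability measures $\mu$,*

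$$\mu\{\mathcal T_2:\ \delta(\mathcal T_1,\mathcal T_2)\le\alpha\kappa_\delta n\log n\}=n^{-(1-\alpha+o(1))n}. \tag{4.1}$$

(iii) *Let $\mathcal T$ be a tree with leaf set $X$, $|X|=n$, whose internal vertices $v$ have degrees $q_v\ge3$. Let $\mathcal T_1$ be any binary refinement of $\mathcal T$, and let $\mathcal T_2$ be a uniformly random one. Then, with probability $1-o(1)$,*

$$\delta(\mathcal T_1,\mathcal T_2)=\kappa_\delta\sum_vq_v\log q_v+o(n\log n).$$

PROOF. Define $c$ and $D$ using $\delta$. Lemmas 3.2–3.4 hold unchanged: the explicit sequences of moves give upper bounds because $\delta\le d$, and the terms $c(\pi_i)$ and $c(\sigma)$ are justified by (G) and the triangle inequality. (Applied to the distinguished leaf, (G) covers rearrangements inside a larger tree.) The proof of Theorem 3.1(i) then gives a limit $\kappa_\delta$, and (B) gives $\kappa_\delta\ge\lambda\kappa>0$. This proves (i).

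The proof of (3.1) now also applies unchanged. Using it for a finite grid of values of $\alpha$, and the monotonicity of balls in the radius, we get

$$\log|\{\mathcal T_2:\ \delta(\mathcal T_1,\mathcal T_2)\le r\}|\le r/\kappa_\delta+o(n\log n), \tag{4.2}$$

uniformly in $r\ge0$.

For (ii), condition on the unlabeled shape of $\mathcal T_2$. As in [9], we may then take $\mathcal T_2$ to be a uniformly random labeling of a fixed tree $\mathcal F$. An automorphism of $\mathcal F$ is determined by the image of one leaf and at most two choices at each internal vertex. Each labeled tree therefore has probability at most $n2^n/n!$, and (4.2) gives the upper bound in (4.1).

For the lower bound, root $\mathcal F$ at a fixed leaf and fix a way of writing it. With probability $1/n$ that leaf receives the distinguished label, and the other labels then appear in a uniformly random order. If this order is one of those counted in (3.7), Lemma 3.2 gives $\delta(\mathcal T_1,\mathcal T_2)\le(\alpha'\kappa_\delta+o(1))n\log n$. This event has probability $n^{(\alpha'-1+o(1))n}$, and we let $\alpha'$ tend to $\alpha$.

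For (iii), put $S=\sum_vq_v\log q_v$, and note that $\sum_vq_v\le3n$. A refinement consists of a binary tree on $q_v$ leaves for each $v$. Change these trees one at a time. By (G) and (i), for each $\varepsilon>0$,

$$\delta(\mathcal T_1,\mathcal T_2)\le(\kappa_\delta+\varepsilon)S+O_\varepsilon(n).$$

On the other hand, the number of refinements is $\prod_v(2q_v-5)!!\ge2^{S-O(n)}$. By (4.2), only an $o(1)$ fraction of them lie within distance $\kappa_\delta S-\varepsilon n\log n$ of $\mathcal T_1$. Since $S\le3n\log n$ and $\varepsilon$ is arbitrary, (iii) follows. □
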